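# Block diagonalisation of smooth four-metrics, and vanishing metric components in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grant and Vickers proved that every real-analytic four-dimensional metric is locally block diagonal with two $2\times2$ blocks. We remove the analyticity assumption: the conclusion holds for all smooth metrics of any signature, and for metrics of finite differentiability. This completes the list of block forms attainable by all smooth metrics. We also extend the analytic theorem to every dimension $n\ge3$: any $n$ chosen off-diagonal components of an analytic metric can be made to vanish, and the number $n$ is sharp.

## 1. Results

Metrics are nondegenerate and may have any signature. A change of coordinates in dimension $n$ involves $n$ functions, so one may hope to remove $n$ components of a metric. The best previous results we know are these.

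* In dimension three, every metric is locally diagonal. The analytic case is classical [2]; see [9] for indefinite signature. The smooth case is due to DeTurck and Yang [3] for Riemannian metrics and to Segnan Dalmasso [13] for Lorentzian metrics.
* In higher dimensions, diagonalisation is obstructed [3, 4, 14].
* In dimension four, Grant and Vickers [6] proved that every **analytic** metric has local coordinates with $g_{13}=g_{14}=g_{23}=g_{24}=0$. They observed that every covector is characteristic for this system, and used prolongation and the Cartan–Kähler theorem. We know of no earlier extension to smooth metrics.

**Theorem A.** There is an integer $r$ with the following property. Let $r+1\le k\le\infty$, let $g$ be a $C^k$ metric on a four-manifold $M$, let $o\in M$, and let $\Pi\subset T_oM$ be a nondegenerate two-plane. Then there are $C^{k-r}$ coordinates near $o$ in which
$$g_{13}=g_{14}=g_{23}=g_{24}=0$$
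and $\partial_1,\partial_2$ span $\Pi$ at $o$. In particular, every smooth four-metric is locally block diagonal in smooth coordinates.

Thus every smooth four-metric locally has two mutually orthogonal, complementary foliations by surfaces.

A *pattern* is a set $S$ of unordered pairs $ij$ of distinct indices in $\{1,\dots,n\}$.

**Theorem B.** Let $n\ge3$, and fix a signature and a pattern $S$.

1. If $|S|\le n$, every analytic metric has analytic coordinates near each point in which $g_{ij}=0$ for all $ij\in S$.
2. If $|S|>n$, there is an analytic metric germ with no such coordinates, even of class $C^{n^2+1}$.

The analytic three-dimensional theorem and the Grant–Vickers theorem are the cases in which $S$ is a triangle with $n=3$ and a four-cycle with $n=4$. We do not claim a smooth version of part 1 for arbitrary $S$. For block patterns, however, the smooth problem now has a complete answer.

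**Corollary C.** Fix a signature and a partition of $n\ge3$ into at least two parts. Every smooth metric is locally block diagonal with blocks of these sizes if and only if the partition is $(1,n-1)$, $(1,1,1)$ or $(2,2)$.

**Method.** The principal determinant of the linearised $2+2$ problem vanishes identically. We compose the linearisation with an explicit differential operator and obtain a third-order system with scalar principal symbol. This symbol is a cubic depending on the connection. We construct block diagonal coordinates on flat space for which the cubic is nonsingular, and then perturb them.

Combining real principal type with Nash–Moser iteration comes from work on isometric embedding [1, 5, 12]. In that setting, Long [10] used an analytic flat reference solution and rescaling. Our linear solvability result, Proposition 6.1, is of the kind proved in [5, 12]; we include a direct proof. Theorem A uses standard pseudodifferential calculus [8, §18.1] and the Nash–Moser theorem [7].

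## 2. The linearisation and approximate solutions

In this section and the next, $|S|=n$. We regard $S$ as a graph on $\{1,\dots,n\}$. For a symmetric tensor $h$, write $h_S=(h_{ij})_{ij\in S}\in\mathbb R^S$. Let $\eta=\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_n)$ with $\varepsilon_i=\pm1$, and let $\mathbf e_i$ be the standard basis vectors.

We seek a local diffeomorphism $\varphi$ with $(\varphi^*g)_S=0$. Encode a variation $u$ of $\varphi$ by $v_i=g(u,\partial_i\varphi)$. The variation of $\varphi^*g$ is its Lie derivative along the vector field dual to $v$. Hence the linearised operator is
$$(Lv)_{ij}=\partial_iv_j+\partial_jv_i-2\sum_k\Gamma^k_{ij}v_k,\qquad ij\in S, \tag{2.1}$$
where $\Gamma^k_{ij}$ are the Christoffel symbols of $\varphi^*g$. This holds whether or not $\varphi$ is a solution. Write
$$L=\ell(\partial)+Z(x),\qquad (\ell(\xi)v)_{ij}=\xi_iv_j+\xi_jv_i .$$
Note that $\ell(\partial)$ has constant coefficients.

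Let $K$ be a bipartite connected component of $S$; isolated vertices count as such. Choose signs $\sigma_i$, $i\in K$, which are opposite at the ends of each edge, and put
$$\nu_K(\xi)=\sum_{i\in K}\sigma_i\xi_i\mathbf e_i .$$
Then $\ell(\xi)\nu_K(\xi)=0$ identically. If no $\xi_i$ vanishes, these vectors form a basis of $\ker\ell(\xi)$, because $v_i=\xi_ic_i$ gives $(\ell(\xi)v)_{ij}=\xi_i\xi_j(c_i+c_j)$.

Let $H(x)$ be a symmetric matrix of linear forms with $H_S=0$. Let $\Gamma_{ij}=(\Gamma_{ij}^k)_k\in\mathbb R^n$ be the Christoffel vectors of $\eta+H$ at $0$. On edges,
$$2\Gamma^k_{ij}=\varepsilon_k(\partial_iH_{jk}+\partial_jH_{ik}),\qquad ij\in S. \tag{2.2}$$
Put $(Z_0v)_e=-2\Gamma_e\cdot v$ for $e\in S$, using the ordinary dot product.

**Definition 2.1.** We call $H$ a *seed* if:

(i) $\eta(\Gamma_e,\Gamma_{e'})=0$ for all disjoint edges $e,e'\in S$;

(ii) for some $\xi\in(\mathbb R\setminus\{0\})^n$, the map $\ker\ell(\xi)\to\mathbb R^S/\operatorname{im}\ell(\xi)$ induced by $Z_0$ is an isomorphism.

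For the four-cycle, (i) implies the flat case of the curvature constraint found in [6].

**Lemma 2.2.** If (i) holds, there is a polynomial map
$$\varphi_0(x)=x+\tfrac12\sum_{i,j}\Gamma_{ij}x_ix_j+O(|x|^3)$$
with $(\varphi_0^*\eta)_S=O(|x|^3)$.

*Proof.* Take the cubic term to be $\sum_j\varepsilon_j\psi_j\mathbf e_j$. Then
$$(\varphi_0^*\eta)_{ij}=\eta_{ij}+H_{ij}+\partial_i\psi_j+\partial_j\psi_i+q_{ij}+O(|x|^3),\qquad q_{ij}=\sum_{k,l}\eta(\Gamma_{ik},\Gamma_{jl})x_kx_l .$$
We must solve $\partial_i\psi_j+\partial_j\psi_i=-q_{ij}$ for $ij\in S$. Write $\psi_j=\sum_{|\alpha|=4}c_j^\alpha\,\partial_jx^\alpha$. The left side becomes
$$\sum_{|\alpha|=4}(c_i^\alpha+c_j^\alpha)\,\partial_i\partial_jx^\alpha .$$
So the equations decouple. For each $\alpha$, we must prescribe $c_i^\alpha+c_j^\alpha$ on the edges contained in the support of $\alpha$. This is always possible if the support has at most three elements.

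Suppose the support is $\{i,j,k,l\}$. To each of its three splittings into pairs, attach the number $m_{ij|kl}=\eta(\Gamma_{ij},\Gamma_{kl})$. Let $m$ be the sum of these three numbers. The coefficient of $x_kx_l$ in $q_{ij}$ is $m-m_{ij|kl}$. With $d_i=c_i^\alpha+m/2$, the equation on the edge $ij$ is therefore
$$d_i+d_j=m_{ij|kl}.$$
Impose $d_i+d_j+d_k+d_l=0$. One pair sum from each splitting can still be prescribed freely, and the complementary pair has the opposite sum. If at most one pair of a splitting is an edge, that splitting imposes at most one condition. If both are edges, then $m_{ij|kl}=0$ by (i), and the two conditions agree. ∎

## 3. Analytic solutions from a seed

**Proposition 3.1.** Let $H$ be a seed, and let $g$ be an analytic metric near $0\in\mathbb R^n$ with $g(0)=\eta$. Let $g_\tau$ have components $g_{ij}(\tau^2\,\cdot)$. There is a real-analytic germ
$$\varphi(x,\tau)=\varphi_0(x)+O(|(x,\tau)|^3)$$
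such that $(\varphi(\cdot,\tau)^*g_\tau)_S=0$.

*Proof.* Put $z=(x,\tau)$ and $F(\varphi)=(\varphi(\cdot,\tau)^*g_\tau)_S$. This is an analytic function of $\tau,\varphi,\partial_x\varphi$. By Lemma 2.2, $F(\varphi_0)=O(|z|^3)$. We apply Newton's method to holomorphic functions of $z$. All operations below preserve reality of Taylor coefficients.

*Step 1: reduction to Cauchy–Kovalevskaya form.* Choose one vertex in each bipartite component $K$. Let $N(\xi)$ be the identity matrix with the corresponding columns replaced by the vectors $\nu_K(\xi)$.

Since $\ell(\partial)\nu_K(\partial)=0$, the operator $LN(\partial)$ has order one, and its coefficients are affine in $Z$. The columns of its principal symbol are the vectors $Z\nu_K(\xi)$, together with $\ell(\xi)\mathbf e_i$ for the unchosen vertices $i$. At the covector $\xi$ in (ii), the latter columns form a basis of $\operatorname{im}\ell(\xi)$. So the symbol at this covector is invertible when $Z=Z_0$.

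Take real linear coordinates $(t,y_1,\dots,y_n)$ on $z$-space with $t=\xi\cdot x$. Fix a small closed complex ball $\mathcal N$ about the value of $(z,j^2\varphi_0)$ at $z=0$. Whenever $(z,j^2\varphi)$ stays in $\mathcal N$, the equation $LN(\partial)w=f$ has the form
$$\partial_tw=\sum_{j=1}^nA_j\partial_{y_j}w+A_0w+A_*f, \tag{3.1}$$
with holomorphic matrices bounded by a fixed constant $M$.

*Step 2: the linear estimate.* We use Nagumo's weighted norm [11]. Fix $\delta>0$ with $(4n+1)M\delta\le\frac12$. For $0<\rho\le1$, put
$$d=\rho-|t|/\delta-\max_j|y_j|,\qquad \Omega_\rho=\{d>0\},\qquad [w]=\sup_{\Omega_\rho}d\,|w|.$$
Cauchy's estimate gives $|\partial_{y_j}w|\le4[w]d^{-2}$, and also $|w|\le[w]d^{-2}$. The integral of $d^{-2}$ along the segment from $(0,y)$ to $(t,y)$ is at most $\delta/d(t,y)$. Hence
$$w\longmapsto\int_0^t\Big(\sum_jA_j\partial_{y_j}w+A_0w\Big)\,dt$$
has norm at most $\frac12$. The Neumann series solves (3.1) with $[w]\le C\sup_{\Omega_\rho}|f|$. This integral operator does not lower the order of vanishing at $0$. Thus $f=O(|z|^m)$ implies $w=O(|z|^{m+1})$.

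Take $f=-F(\varphi)$, and let $u$ be the variation corresponding to $v=N(\partial)w$. For $0<s<\rho$, Cauchy's estimates give
$$\max_{|\alpha|\le2}\ \sup_{\Omega_{\rho-s}}|\partial^\alpha u|\le Cs^{-4}\sup_{\Omega_\rho}|F(\varphi)|. \tag{3.2}$$
If the jets of $\varphi+u$ also stay in $\mathcal N$, Taylor's formula gives $|F(\varphi+u)|\le C(|u|+|\partial u|)^2$. Therefore
$$\sup_{\Omega_{\rho-s}}|F(\varphi+u)|\le C_1s^{-8}\sup_{\Omega_\rho}|F(\varphi)|^2. \tag{3.3}$$
The constants are independent of $\varphi,\rho,s$, and we take $C_1\ge1$. Moreover, if $F(\varphi)=O(|z|^m)$ with $m\ge3$, then $u=O(|z|^m)$ and $F(\varphi+u)=O(|z|^{2m-2})$.

*Step 3: convergence.* Three Newton steps on germs raise the order of the error from $3$ to $4$, $6$ and $10$. They do not change the two-jet at $0$. Start from the resulting germ on $\Omega_\rho$, with $\rho$ so small that its jets lie in the concentric ball of half the radius of $\mathcal N$.

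Iterate with $s_j=2^{-j-2}\rho$, $\rho_0=\rho$ and $\rho_{j+1}=\rho_j-s_j$. Let $\beta_j$ be the supremum of the $j$th error on $\Omega_{\rho_j}$, and put $\theta_j=2^8C_1s_j^{-8}\beta_j$. Then $\theta_0=O(\rho^2)$, and (3.3) gives $\theta_{j+1}\le\theta_j^2$.

By (3.2), the $j$th correction changes the jets by at most $C\theta_j$. For small $\rho$, induction shows that the total change is $O(\rho^2)$ and that all jets stay in $\mathcal N$. The iteration converges on $\Omega_{\rho/2}$ to a solution. Every correction is $O(|z|^3)$, so the two-jet at $0$ is preserved. ∎

## 4. Proof of Theorem B

**Part 1.** Adding edges, we may assume $|S|=n$. We construct a seed.

In each bipartite component of $S$, choose a spanning tree. In each other component, choose a spanning tree and one further edge closing an odd cycle. Let $S'$ be the set of chosen edges. If there are $b$ bipartite components, then $|S'|=n-b$, so $S_0=S\setminus S'$ has exactly $b$ edges. Choose a bijection $e\mapsto K(e)$ from $S_0$ to the bipartite components.

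For each $e\in S_0$, write $e=ij$ and choose a vertex $k=k(e)\in K(e)$, taking $k=i$ if $e$ lies in $K(e)$. Put
$$H^e=x_j\,(dx_i\otimes dx_k+dx_k\otimes dx_i),\qquad H=\sum_{e\in S_0}H^e .$$
Either $k=i$, or neither $ik$ nor $jk$ is an edge. Hence $H_S=0$. By (2.2), $H^e$ contributes a nonzero multiple of $\mathbf e_k$ to $\Gamma_e$, and nothing to the Christoffel vector of any other edge. Thus
$$\Gamma_e=0\quad(e\in S'),\qquad \Gamma_e\in(\mathbb R\setminus\{0\})\,\mathbf e_{k(e)}\quad(e\in S_0).$$
The vertices $k(e)$ are distinct, so (i) holds.

For (ii), take $\xi=(1,\dots,1)$. By the choice of $S'$, if $v_i+v_j=0$ on all edges of $S'$, then the same holds on all edges of $S$. So $\operatorname{im}\ell(\xi)\cap\mathbb R^{S_0}=0$. Also, $Z_0\nu_{K(e)}(\xi)$ is a nonzero multiple of the basis vector of $\mathbb R^{S_0}$ indexed by $e$. The map in (ii) is therefore injective. It is bijective because $\ell(\xi)$ is square.

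Now choose analytic coordinates centred at the given point with $g(0)=\eta$, and apply Proposition 3.1. By the implicit function theorem, for small $\tau\ne0$ the map $\varphi(\cdot,\tau)$ parametrises a neighbourhood of $0$. The pullback of $g$ by $\tau^2\varphi(\cdot,\tau)$ is $\tau^4\varphi(\cdot,\tau)^*g_\tau$, whose $S$-components vanish.

**Part 2.** We use the usual count of jets. Put $m=n^2$, $n_*=n(n+1)/2$ and $D=\binom{n+m}{m}$. Suppose $g=\psi^*h$ near $0$, where $h_S=0$ and $\psi$ is a $C^{m+1}$ chart with $\psi(0)=0$. The $m$-jet of $g$ is a polynomial function of the $(m+1)$-jet of $\psi$ and the $m$-jet of $h$. These lie in a space of dimension at most
$$n\binom{n+m+1}{m+1}+(n_*-|S|)D=\Big(n+\frac{n^2}{m+1}+n_*-|S|\Big)D<n_*D .$$
The $m$-jets of metrics of the given signature form a nonempty open subset of $\mathbb R^{n_*D}$. Almost all of them are therefore excluded. A polynomial metric with an excluded jet is the required example. ∎

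## 5. The characteristic cubic

From now on, $n=4$ and $S=\{13,14,23,24\}$, in this order. Then
$$\ell(\xi)=\begin{pmatrix}\xi_3&0&\xi_1&0\\ \xi_4&0&0&\xi_1\\ 0&\xi_3&\xi_2&0\\ 0&\xi_4&0&\xi_2\end{pmatrix},\qquad \det\ell=0,\qquad \operatorname{adj}\ell=-\nu\kappa^T,$$
where
$$\nu=(\xi_1,\xi_2,-\xi_3,-\xi_4)^T,\qquad \kappa=(\xi_2\xi_4,\,-\xi_2\xi_3,\,-\xi_1\xi_4,\,\xi_1\xi_3)^T .$$
To check the adjugate, note that $\ell\nu=0$, that $\kappa^T\ell=0$, and that the upper left cofactor is $-\xi_1\xi_2\xi_4$.

The cubic part of $\det(\ell(\xi)+Z(x))$ is consequently
$$p(x,\xi)=-\kappa(\xi)^TZ(x)\nu(\xi). \tag{5.1}$$

**Lemma 5.1.** There is a matrix differential operator $Q$, with coefficients affine in $Z$, such that
$$LQ=p(x,\partial)I+(\text{terms of order at most }2).$$

*Proof.* Let $Q_3(\xi)=\operatorname{adj}\ell(\xi)$ and $Q_2(x,\xi)$ be the parts of $\operatorname{adj}(\ell(\xi)+Z(x))$ of degrees three and two in $\xi$. The adjugate identity gives
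$$\ell Q_3=0,\qquad \ell Q_2+ZQ_3=pI .$$
Put $Q=Q_3(\partial)+Q_2(x,\partial)$. Both $\ell(\partial)$ and $Q_3(\partial)$ have constant coefficients, so their product is exactly zero. The remaining terms of $LQ$ have order at most three, and their third-order part is $p(x,\partial)I$. ∎

**Lemma 5.2.** For every choice of the signs $\varepsilon_i$, there is an analytic germ $\varphi_*$ with $\varphi_*(0)=0$, $d\varphi_*(0)=I$ and $(\varphi_*^*\eta)_S=0$, whose cubic $p_0=p(0,\cdot)$ satisfies
$$\nabla p_0(\xi)\ne0\qquad\text{for all }\xi\in\mathbb R^4\setminus\{0\}. \tag{5.2}$$

*Proof.* Let the nonzero entries of $H$ be
$$H_{11}=2\varepsilon_1x_3,\qquad H_{12}=H_{21}=x_4,\qquad H_{33}=2\varepsilon_3x_1,\qquad H_{34}=H_{43}=-x_2 .$$
By (2.2),
$$2\Gamma_{13}=2\mathbf e_1+2\mathbf e_3,\quad 2\Gamma_{14}=\varepsilon_2\mathbf e_2,\quad 2\Gamma_{23}=-\varepsilon_4\mathbf e_4,\quad 2\Gamma_{24}=\varepsilon_1\mathbf e_1-\varepsilon_3\mathbf e_3 .$$
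So $\eta(\Gamma_{13},\Gamma_{24})=\eta(\Gamma_{14},\Gamma_{23})=0$, which is (i). Formula (5.1) with $Z=Z_0$ gives $p_0=c+q$, where
$$c=\xi_1\xi_3(\varepsilon_1\xi_1+\varepsilon_3\xi_3),\qquad q=-\varepsilon_2\xi_3\xi_2^2+2(\xi_1-\xi_3)\xi_2\xi_4-\varepsilon_4\xi_1\xi_4^2 .$$
Condition (ii) holds wherever $\xi_1\xi_2\xi_3\xi_4\,p_0(\xi)\neq0$, since there $\ker\ell=\mathbb R\nu$ and $\operatorname{im}\ell=\kappa^\perp$. So $H$ is a seed. Proposition 3.1, with $g=\eta$ and $\tau=0$, gives $\varphi_*$ with $Z(0)=Z_0$.

It remains to prove (5.2). Suppose $\nabla p_0(\xi)=0$. Euler's identity in $(\xi_2,\xi_4)$ gives $q=0$, and in all four variables it gives $p_0=0$. Hence $c=0$.

If $(\xi_2,\xi_4)=0$, then $\nabla c=0$. Since $c$ has three distinct linear factors, $\xi=0$.

If $(\xi_2,\xi_4)\ne0$, then $q$ is degenerate as a quadratic form in these two variables. Thus
$$(\xi_1-\xi_3)^2=\varepsilon_2\varepsilon_4\,\xi_1\xi_3 .$$
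From $c=0$ we have $\xi_1=0$, $\xi_3=0$ or $\xi_1=\pm\xi_3$. In each case the displayed equation forces $\xi_1=\xi_3=0$. The equations $\partial_{\xi_1}p_0=\partial_{\xi_3}p_0=0$ then give $\xi_2^2=\xi_4^2=2|\xi_2\xi_4|$. So $\xi_2=\xi_4=0$, a contradiction. ∎

## 6. A tame right inverse

Let $B_\rho$ be the closed ball of radius $\rho$ about $0\in\mathbb R^4$, and let $|\cdot|_j$ be the $C^j$ norm. We use *tame* and *smooth tame* in Hamilton's sense [7].

Let $\mathcal E$ be the Fréchet space of operators $E=\sum_{|\alpha|\le3}E_\alpha(x)\partial^\alpha$ on $B_1$ with smooth real $4\times4$ coefficients, such that $E_\alpha$ is scalar when $|\alpha|=3$. Put $|E|_j=\max_\alpha|E_\alpha|_j$.

**Proposition 6.1.** Let $p_0$ be a real cubic form satisfying (5.2). There are a neighbourhood $\mathcal U$ of $0$ in $\mathcal E$ and a smooth tame map
$$V:\mathcal U\times C^\infty(B_1,\mathbb R^4)\to C^\infty(B_1,\mathbb R^4),$$
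linear in its second argument, such that $(p_0(\partial)+E)V(E)f=f$.

The proof combines Hörmander's positive commutator method with an absorbing term outside the ball, an idea used for example in [15].

*Proof.* Regard $B_4$ as a subset of $\mathbb T=(\mathbb R/10\mathbb Z)^4$. Extend $f$ and the coefficients of $E$ to $\mathbb T$, entry by entry, by a fixed linear extension operator bounded in every $C^j$ norm. We now work on $\mathbb T$ with complex-valued functions. Put $\Lambda=(1-\Delta)^{1/2}$, $\|w\|_s=\|\Lambda^sw\|_{L^2}$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

Choose a smooth real function $\chi$ equal to $0$ on $B_1$ and to $1$ outside $B_2$. For $0\le\mu\le1$, define
$$T_\mu=p_0(\partial)+E+J+\mu\Lambda^4,\qquad J=\chi\Lambda^{5/2}\chi .$$
The order $5/2$ is chosen so that $J$ dominates second-order terms, while its commutators with operators of order zero have order below two.

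*Step 1: the basic estimate.* We claim that there are $k_0\ge3$ and $\delta_0>0$ with the following property. Let $E$ act on $\mathbb C^m$-valued functions, for any $m$. Suppose its third-order coefficients are real scalars of $C^1$ norm at most $\delta_0$, and that $|E|_{k_0}\le M$. Then, for all smooth $w$ and all $\mu\in[0,1]$,
$$\|w\|_2\le C(m,M)\big(\|T_\mu w\|_0+\|w\|_0\big). \tag{6.1}$$
It is essential that $k_0$ and $\delta_0$ do not depend on $m$ or $M$.

Let $p(x,\partial)$ be the third-order part of $p_0(\partial)+E$. Choose a real $\psi$, supported in the interior of $B_4$ and equal to $1$ near $B_3$. Put
$$b(x,\xi)=\psi(x)\,\frac{x\cdot\nabla p_0(\xi)}{\langle\xi\rangle^2},\qquad \{p,b\}=\partial_\xi p\cdot\partial_xb-\partial_xp\cdot\partial_\xi b .$$
The symbol $b$ has order zero. On $B_3$ we have $\{p_0,b\}=|\nabla p_0|^2\langle\xi\rangle^{-2}$, and outside $B_3$ we have $\chi=1$. By (5.2), we can therefore fix $c,K,\delta_0>0$ such that
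$$\{p,b\}+K\chi^2\langle\xi\rangle^2\ge2c\langle\xi\rangle^2\qquad(|\xi|\ge1).$$
Let $G=\operatorname{Op}\{p,b\}$ and $G'=\operatorname{Op}\{p,\log\langle\xi\rangle\}$. Both have order two. Gårding's inequality for $G+K\chi\Lambda^2\chi$ gives
$$\operatorname{Re}\langle GW,W\rangle\ge c\|W\|_1^2-K\|\chi W\|_1^2-C\|W\|_0^2. \tag{6.2}$$
Since $p(x,\partial)$ is skew-adjoint modulo order two, there is $C_0=C_0(m,M)$ with
$$\operatorname{Re}\langle(p_0(\partial)+E+G')W,W\rangle\ge-C_0\|W\|_1^2. \tag{6.3}$$

Fix $\lambda$ with $\lambda c\ge C_0+1$. Put $a=\langle\xi\rangle e^{\lambda b}$, $A=\operatorname{Op}(a)$ and $W=Aw$. The operator $A$ is scalar and elliptic of order one. The symbol of $p(x,\partial)$ is $-ip$, so $[A,p(x,\partial)]$ has principal symbol
$$\{p,a\}=\big(\lambda\{p,b\}+\{p,\log\langle\xi\rangle\}\big)a .$$
Because $A$ is scalar, its commutators with the lower-order terms of $E$ have order at most two. Consequently
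$$AT_\mu w=(T_\mu+\lambda G+G')W+Rw+\mu R'w, \tag{6.4}$$
where $R$, which includes $[A,J]$, has order $5/2$, and $R'=[A,\Lambda^4]$ has order $4$.

We need only the bounds $R:H^{3/2}\to H^{-1}$ and $R':H^2\to H^{-2}$. The composition remainders in $R$ are bilinear in the two symbols involved. Between these fixed spaces, they are bounded by a fixed finite set of symbol seminorms. Thus the number of derivatives of $E$ needed in (6.2)–(6.4) is independent of $\lambda,m,M$. This determines $k_0$.

Pair (6.4) with $W$ and use (6.2) and (6.3). We obtain
$$\begin{aligned}\|W\|_1^2+\|\chi W\|_{5/4}^2+\mu\|W\|_2^2\le C\big(&\|T_\mu w\|_0\|W\|_1+\|\chi W\|_1^2+\|W\|_0^2\\&+\|w\|_{3/2}\|W\|_1+\mu\|w\|_2\|W\|_2\big).\end{aligned}$$
Ellipticity gives $\|w\|_{s+1}\le C(\|W\|_s+\|w\|_0)$ for $s=1,2$. By interpolation, for every $\theta>0$,
$$\begin{aligned}\|\chi W\|_1^2&\le\theta\|\chi W\|_{5/4}^2+C_\theta\|W\|_0^2,\\ \|W\|_0+\|w\|_{3/2}&\le\theta\|W\|_1+C_\theta\|w\|_0,\\ \|w\|_2&\le\theta\|W\|_2+C_\theta\|w\|_0 .\end{aligned}$$
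Apply these in turn and absorb the small terms on the left. This gives $\|W\|_1\le C(\|T_\mu w\|_0+\|w\|_0)$, and hence (6.1).

*Step 2: removing the last term.* Return to $m=4$. We claim there is $\delta_1\in(0,\min(\delta_0,1))$ such that
$$\|w\|_2\le C\|T_\mu w\|_0\qquad\text{if }|E|_{k_0}\le\delta_1\text{ and }0\le\mu\le\delta_1. \tag{6.5}$$
Otherwise there are $E_j\to0$ in $C^{k_0}$, $\mu_j\to0$, and smooth $w_j$ with $\|w_j\|_2=1$, whose images under the corresponding operators tend to $0$ in $L^2$. A subsequence converges weakly in $H^2$ and strongly in $L^2$ to some $w$. By (6.1), $w\ne0$. In the limit,
$$p_0(\partial)w+Jw=0 .$$
Pair this with $w\in H^2$ and take real parts. Since $p_0(\partial)$ is skew-adjoint, $\chi w=0$. So $w$ is supported in $B_2$, and its extension by zero solves $p_0(\partial)w=0$ on $\mathbb R^4$. The Fourier transform gives $w=0$, a contradiction.

*Step 3: higher derivatives.* Assume $|E|_{k_0+1}<\delta_1$ and $\mu\le\delta_1$. For an integer $s\ge1$ and $|\gamma|=s$, Leibniz's rule gives
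$$\partial^\gamma T_\mu w=T_\mu\partial^\gamma w+\sum_{|\alpha|=3}\sum_j\gamma_j(\partial_jE_\alpha)\,\partial^{\alpha+\gamma-\mathbf e_j}w+[\partial^\gamma,J]w+R_\gamma ,$$
where, by interpolation,
$$\|R_\gamma\|_0\le C_s\sum_{l=0}^{s+1}|E|_{s+3-l}\|w\|_l\le C_s\big(|E|_2\|w\|_{s+1}+|E|_{s+3}\|w\|_0\big).$$
Also $\|[\partial^\gamma,J]w\|_0\le C_s\|w\|_{s+3/2}$.

The double sum involves derivatives of $w$ of order $s+2$. It can be written as a second-order matrix operator applied to the vector $(\partial^\gamma w)_{|\gamma|=s}$. The coefficients of this operator are bounded in $C^{k_0}$ by a constant depending only on $s$. Apply Step 1 to this larger system, whose scalar third-order part is unchanged:
$$\|w\|_{s+2}\le C_s\big(\|T_\mu w\|_s+\|w\|_{s+3/2}+|E|_{s+3}\|w\|_0\big).$$
Interpolation and (6.5) now give
$$\|w\|_{s+2}\le C_s\big(\|T_\mu w\|_s+|E|_{s+3}\|T_\mu w\|_0\big). \tag{6.6}$$
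This holds for all $s$ on one neighbourhood of $E=0$, uniformly in $\mu$.

*Step 4: the inverse.* For $0<\mu\le\delta_1$, the operator $T_\mu:H^4\to L^2$ is a compact perturbation of $\mu\Lambda^4$, so it has index zero. By elliptic regularity and (6.5), it is bijective on $C^\infty(\mathbb T)$.

For fixed smooth $f$, the functions $T_\mu^{-1}f$ are bounded in every $H^s$ by (6.6). Along a sequence $\mu\to0$, they converge to a smooth solution of $T_0w=f$. This solution is unique by (6.5), and is therefore real when $f$ is real.

Estimate (6.6) and the identity
$$T_0(E')^{-1}-T_0(E)^{-1}=-T_0(E')^{-1}(E'-E)\,T_0(E)^{-1}$$
show that $(E,f)\mapsto T_0(E)^{-1}f$ is continuous and tame. A tame family of inverses of a smooth tame family of linear maps is smooth tame [7, Theorem II.3.1.1]. Finally, $Jw=0$ on $B_1$, so restriction to $B_1$ gives $V$. ∎

## 7. Proofs of Theorem A and Corollary C

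We use the following form of the Nash–Moser theorem [7, Theorem III.1.1.3].

> Let $\Phi$ be a smooth tame map from an open subset of a tame Fréchet space to a tame Fréchet space. Suppose $D\Phi$ has a smooth tame family of right inverses. Then, for each $a$ in its domain, $\Phi$ has a smooth tame right inverse defined near $\Phi(a)$ and sending $\Phi(a)$ to $a$.

Spaces of smooth functions on closed balls are tame. Nonlinear differential operators and composition are smooth tame maps [7, §§II.1.3, II.2.2, II.2.3].

**Proof of Theorem A.** Since $\Pi$ is nondegenerate, we can choose initial coordinates with $o=0$, $g(0)=\eta$ and $\Pi=\operatorname{span}(\mathbf e_1,\mathbf e_2)$, for suitable signs $\varepsilon_i$. Take $\varphi_*$ from Lemma 5.2.

*Step 1: smooth metrics near $\eta$.* Consider the operator $LQ$ of Lemma 5.1 on $B_\rho$. After the substitution $x=\rho x'$ and multiplication by $\rho^3$, it becomes an operator $p_0(\partial)+E$ on $B_1$, with $E\in\mathcal E$.

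At $(\varphi_*,\eta)$, we have $E\to0$ in $C^\infty$ as $\rho\to0$. Fix $\rho$ so small that $E\in\mathcal U$ and $\varphi_*$ embeds $B_\rho$ in the interior of $B_1$.

On a neighbourhood of $(\varphi_*,\eta)$ in $C^\infty(B_\rho,\mathbb R^4)\times C^\infty(B_1,\operatorname{Sym}^2\mathbb R^{4*})$, define the smooth tame map
$$\Phi(\varphi,h)=\big((\varphi^*h)_S,\ h\big).$$
Its derivative is
$$D\Phi(\varphi,h)(u,\dot h)=\big(Lv+(\varphi^*\dot h)_S,\ \dot h\big),\qquad v_i=h(u,\partial_i\varphi).$$
The operator $E$ is a smooth tame function of $(\varphi,h)$, and it stays in $\mathcal U$ on a small enough neighbourhood.

Given $(f,\dot h)$, use Proposition 6.1 to solve $LQw=f-(\varphi^*\dot h)_S$. Put $v=Qw$ and recover $u$ from $v$. This is a smooth tame family of right inverses of $D\Phi$.

Since $\Phi(\varphi_*,\eta)=(0,\eta)$, the Nash–Moser theorem gives a smooth tame map $\Psi$, defined near $\eta$, with
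$$\Psi(\eta)=\varphi_*,\qquad(\Psi(h)^*h)_S=0. \tag{7.1}$$

*Step 2: finite differentiability.* The map $D\Psi$ is tame and is linear in its second argument. So there are $r$ and $\delta>0$ such that $\Psi$ is defined for all smooth $h$ with $|h-\eta|_r<\delta$, and on this set
$$|D\Psi(h)\dot h|_j\le C_j\,(1+|h|_{j+r})\,|\dot h|_{j+r}\qquad(j\ge0).$$
There are finitely many choices of signs, so one $r$ serves for all of them.

Integrating along segments shows that $\Psi$ is Lipschitz from $C^{j+r}$ to $C^j$ on $C^{j+r}$-bounded subsets of this convex set. By density, for every $j\ge1$ it extends to a continuous map
$$\{h\in C^{j+r}(B_1):|h-\eta|_r<\delta\}\longrightarrow C^j(B_\rho).$$
These extensions agree with one another, and (7.1) passes to the limit.

*Step 3: rescaling and fixing the plane.* Let $g^t$ have components $g_{ij}(t\,\cdot)$. Then $g^t\to\eta$ in $C^{r+1}(B_2)$ as $t\to0$. Let $\sigma$ range over a small compact neighbourhood of the identity in the group of affine isometries of $\eta$. For small $t$, put
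$$\varphi_{t,\sigma}=\sigma\circ\Psi(\sigma^*g^t).$$
This map has class $C^{k-r}$ and satisfies $(\varphi_{t,\sigma}^*g^t)_S=0$. It depends continuously on $\sigma$ in $C^1$. As $t\to0$, it converges in $C^1$ to $\sigma\circ\varphi_*$, uniformly in $\sigma$. In particular, it is a local diffeomorphism for small $t$.

Consider
$$\Theta_t(\sigma)=\big(\varphi_{t,\sigma}(0),\ d\varphi_{t,\sigma}(0)\Pi\big)\in\mathbb R^4\times\operatorname{Gr}_2(\mathbb R^4).$$
The limit $\Theta_0(\sigma)=(\sigma(0),d\sigma\,\Pi)$ is a submersion at the identity. Indeed, translations are isometries, and every linear map $\Pi\to\Pi^\perp$ extends to an $\eta$-skew endomorphism.

Restrict $\sigma$ to a small closed eight-dimensional disc through the identity on which $\Theta_0$ is a diffeomorphism onto a coordinate ball about $(0,\Pi)$. Since $\Theta_t\to\Theta_0$ uniformly, Brouwer's theorem gives, for small $t>0$, an isometry $\sigma$ with $\Theta_t(\sigma)=(0,\Pi)$.

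The pullback of $g$ by $t\varphi_{t,\sigma}$ is $t^2\varphi_{t,\sigma}^*g^t$. The local inverse of $t\varphi_{t,\sigma}$ is therefore the required chart. ∎

**Proof of Corollary C.** Let the block sizes be $n_1,\dots,n_s$. By Theorem B(2), it is necessary that $\sum_{a<b}n_an_b\le n$.

For $s=2$, this says $(n_1-1)(n_2-1)\le1$, which leaves $(1,n-1)$ and $(2,2)$. For $s\ge3$,
$$\sum_{a<b}n_an_b\ \ge\ n_1n_2+n_2n_3+\dots+n_sn_1\ \ge\ n,$$
with equality throughout only for $(1,1,1)$.

Conversely, Gaussian normal coordinates about a nondegenerate hypersurface give $(1,n-1)$. The case $(1,1,1)$ is proved in [3, 13], after replacing $g$ by $-g$ if necessary. The case $(2,2)$ is Theorem A. ∎
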